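\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dem}{\mathrm{dem}}
\newcommand{\SC}{\textsc{SparsestCut}}
\newcommand{\BS}{\textsc{BalancedEdge-Separator}}
\renewcommand{\epsilon}{\varepsilon}

\title{\bf Hadamard Matrices, Integrality Gaps for Cut Problems and a Short Proof that Negative Type Metrics Do Not Embed into $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khot and Vishnoi refuted the Goemans--Linial conjecture by showing that some $n$-point metrics of negative type need distortion $(\log\log n)^{1/6-\delta}$ to embed into $\ell_1$. We give a short, elementary proof of their theorem and of the accompanying integrality gap, with the larger bound $(\log n)^{1/8-\delta}$.

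The metric has a closed formula in terms of one Hadamard matrix. Its triangle inequality follows from H\"older's inequality and concavity. The lower bound follows by estimating the gradient of a Gaussian average. The general plan comes from a recent, much more elaborate construction of OpenAI. The proof needs no theorem on influences of Boolean functions, no geometric measure theory and no random choice of the instance.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Negative Type Metrics and Cut Problems}

The \SC{} problem asks for the cut of a graph that minimizes the ratio of the edge weight cut to the demand separated. This is the same as minimizing a ratio of two linear forms over all $\ell_1$ metrics on the vertices \cite{AR,LLR}. Over the larger class of \emph{negative type} metrics, those that are squares of Euclidean distances, the minimization is a semidefinite program (SDP). Goemans \cite{Goe} and Linial \cite{Lin} conjectured that the two classes agree up to a constant distortion. The SDP would then approximate \SC{} within a constant factor.

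Khot and Vishnoi \cite{KV} showed that the conjecture is false, and the worst distortion on $n$ points is now known to be $\Theta(\sqrt{\log n})$ \cite{NY,CNR}. The purpose of this paper is to give a counterexample whose complete analysis takes a few pages.

\subsection{Our Contribution}

We prove the following two theorems. They are Theorems 1.2 and 1.1 of \cite{KV}, with $(\log n)^{1/8-\delta}$ in place of $(\log\log n)^{1/6-\delta}$.

\begin{theorem}[Distortion Lower Bound]\label{thm:dist}
For every $\delta>0$ and all sufficiently large $n$, there is an $n$-point metric of negative type whose every embedding into $\ell_1$ has distortion at least $(\log n)^{1/8-\delta}$.
\end{theorem}

\begin{theorem}[Integrality Gap]\label{thm:gap}
For every $\delta>0$ and all sufficiently large $n$, the SDP relaxation with triangle inequalities of non-uniform \BS{} has integrality gap at least $(\log n)^{1/8-\delta}$ on $n$ vertices.
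\end{theorem}

Khot and Vishnoi obtain their two theorems from an intermediate one, labelled Main Theorem in \cite[Theorem 2.9]{KV}. It provides a graph with SDP value $\epsilon$ and integral value $\epsilon^t$, for any $t>1/2$. Our proof does not pass through that statement. As the trade-off is of interest in itself, Appendix~\ref{app} gives a separate short proof of it. We do not treat the conditional hardness result of \cite{KV}.

\subsection{Related Works}

\paragraph{Hypercube constructions.} The proof in \cite{KV} applies a PCP reduction to a gap instance of Unique Games. It bounds cuts by Bourgain's junta theorem \cite{Bou} and checks the triangle inequality by a long case analysis. Krauthgamer and Rabani \cite{KR} and Devanur et al.\ \cite{DKSV} reached $\Omega(\log\log n)$ using the theorem of Kahn, Kalai and Linial \cite{KKL}. Kolla and Lee \cite{KL} gave a simpler analysis of this bound on quotients of the hypercube. More conceptual proofs of the triangle inequality appear in \cite{RS,KS}, and Kane and Meka \cite{KM} improved the bound to $\exp(\Omega(\sqrt{\log\log n}))$. All of these rest on a theorem about influences of Boolean functions.

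\paragraph{The Heisenberg group.} Lee and Naor \cite{LN} found an explicit negative type metric on the Heisenberg group. Its non-embeddability depends on the differentiation theory of Cheeger and Kleiner \cite{CK}. The quantitative bounds $(\log n)^{\Omega(1)}$ \cite{CKN} and $\Omega(\sqrt{\log n})$ \cite{NY} need substantially more.

\paragraph{Rounded charts.} The closest work is a preprint of OpenAI \cite{OAI}, which obtains a gap of order $\sqrt{\log n}/(\log\log n)^3$ even for uniform demands. We take our plan from it:
\begin{itemize}
\item start from a kernel that resembles a Euclidean distance at large scales;
\item repair its triangle inequality by adding a bounded function of an $\ell_1$ distance;
\item bound maps into $\ell_1$ by smoothing them and applying the Maurey--Pisier inequality.
\end{itemize}
In particular, our Lemma~\ref{lem:slack} is a closed-form variant of its triangle repair lemma.

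What is new here is the space on which the plan is carried out. The construction in \cite{OAI} glues $m^3$ rounded copies of a cube in $\R^m$, each defined by $m^6$ random directions that must satisfy uniform concentration estimates. To make the repair possible, it adds auxiliary Fourier features and constructs extensions of a Hilbert-valued map away from each copy. We use a single subset of $\ell_1^N$ and a single explicit projection. The random directions are replaced by the one-line Fact~\ref{fact:had}, and the extensions by H\"older's inequality in Lemma~\ref{lem:defect}. In exchange, our exponent is smaller and our demands are not uniform.

\subsection{Overview of the Lower Bound}

\paragraph{The obstruction.} Let $P$ be the orthogonal projection onto the fixed space of the normalized $N\times N$ Hadamard matrix. Vectors $v$ in this space are spread out: $\|v\|_2\le N^{-1/4}\|v\|_1$. If a function $g$ on $\R^N$ is constant along $\ker P$, then its gradient is such a vector. Hence the typical difference between its values at two Gaussian points is at most about
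\[
\E\|\nabla g\|_2\le N^{-1/4}\sum_{i=1}^N\E|\partial_i g| .
\]
An inequality of this form can be summed over the coordinates of a map into $\ell_1$. Suppose, then, that in some metric a move along $\ker P$ costs $O(1)$, and a move along an axis costs about $N^{-3/4}$ per unit length. Every $1$-Lipschitz map into $\ell_1$ must then bring typical pairs of points to a bounded distance. This is a form of the classical fact that quotients of $\ell_1$ need not embed into $L_1$; see \cite{KN} for a discrete version.

\paragraph{The metric.} The kernel $\sqrt{1+N^{-3/4}\|P(a-b)\|_2^2}-1$ is a squared Euclidean distance. It vanishes along $\ker P$, and typical pairs are $N^{1/8}$ apart in it. It violates the triangle inequality, but never by more than $1$. Now discard the rare points $a$ for which $Pa$ has a large coordinate. On the remaining set, the kernel changes at a rate of only about $N^{-3/4}$ along each axis. These two facts allow a bounded correction to restore the triangle inequality while keeping both kinds of moves cheap.

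\subsection{Organization of the Paper}

Section~\ref{sec:prelim} states the properties of our instance and derives Theorems~\ref{thm:dist} and~\ref{thm:gap} from them. Section~\ref{sec:metric} constructs the metric, and Section~\ref{sec:instance} constructs and analyzes the graph. Nothing in these sections depends on the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Negative Type Metrics}

Call a function $\phi$ on pairs of points \emph{Hilbertian} if, on every finite set, it has the form $\phi(a,b)=\|u_a-u_b\|_2^2$ for some vectors $u_a$. A metric has \emph{negative type} if it is Hilbertian. A map $F$ from a metric space into $\ell_1$ has \emph{distortion} at most $\Gamma$ if, after scaling, $d(a,b)\le\|F(a)-F(b)\|_1\le\Gamma d(a,b)$ for all $a,b$.

Hilbertian functions form a convex cone, closed under pointwise limits. The $\ell_1$ distance is Hilbertian, since $|t-t'|$ is the squared $L_2$ distance between the indicators of $[t_0,t]$ and $[t_0,t']$ for any $t_0\le t,t'$.

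\begin{fact}[Schoenberg \cite{Sch}]\label{fact:sch}
If $\phi$ is Hilbertian on a finite set and $\lambda>0$, there are unit vectors $v_a$ with $\|v_a-v_b\|_2^2=2(1-e^{-\lambda\phi(a,b)})$.
\end{fact}

\begin{proof}
For a standard Gaussian vector $G$ we have $e^{-\lambda\|u_a-u_b\|_2^2}=\E\cos(\sqrt{2\lambda}\langle G,u_a-u_b\rangle)$. This is a Gram matrix, by the formula for the cosine of a difference, and its diagonal entries are $1$.
\end{proof}

\subsection{Balanced Edge-Separator and its SDP Relaxation}

We use the definitions of \cite{KV}. An instance has a weight $\wt(e)\ge0$ and a demand $\dem(e)\ge0$ for each pair $e=\{a,b\}$ of distinct vertices. It also has a parameter $B\in[D/6,D/2]$, where $D$ is the total demand. The SDP looks for unit vectors $v_a$ whose squared distances obey the triangle inequality, and
\[
\text{minimizes}\quad \frac14\sum_{e}\wt(e)\|v_a-v_b\|_2^2
\qquad\text{subject to}\qquad \frac14\sum_e\dem(e)\|v_a-v_b\|_2^2\ge B .
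\]
The instance has \emph{integrality gap} at least $\alpha/\gamma$ if the SDP value is at most $\gamma$, while every cut that separates demand at least $B/3$ has weight at least $\alpha$.

\subsection{Properties of Our Instance}

Throughout the main text, $N$ is a sufficiently large power of $2$, and asymptotic notation refers to $N\to\infty$.

\begin{theorem}[Main Theorem]\label{thm:main}
There are an infinite metric space $(X,d)$ of negative type, a set $V\subset X$ with $|V|\le N^{4N}$, and weights and demands on the pairs $e=\{a,b\}$ of $V$, with total demand $D\le1$, such that:
\begin{enumerate}
\item For every $f:V\to\R$, \ $\sum_e\dem(e)|f(a)-f(b)|\le2\sum_e\wt(e)|f(a)-f(b)|$.
\item The pairs with $d(a,b)\ge N^{1/8}/2$ carry demand $1-o(1)$.
\item $\sum_e\wt(e)\,d(a,b)=O(\ln^2N)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:dist} and~\ref{thm:gap}]
Given $n$, let $N$ be the largest power of $2$ with $N^{4N}\le n$. Then $N=\Theta(\log n/\log\log n)$, so it suffices to prove the bound $\Omega(N^{1/8}/\ln^2N)$ in both theorems. Enlarge $V$ to exactly $n$ points of $X$, giving the new pairs zero weight and zero demand.

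Let $F:V\to\ell_1$ have distortion $\Gamma$. Summing Property (1) over the coordinates of $F$ gives
\[
\sum_e\dem(e)\,d(a,b)\le2\Gamma\sum_e\wt(e)\,d(a,b).
\]
Properties (2) and (3) now give $\Gamma=\Omega(N^{1/8}/\ln^2N)$.

For the integrality gap, set $B=D/4$. By Property (1), every cut that separates demand $B/3$ has weight at least $D/24=\Omega(1)$. Take the unit vectors of Fact~\ref{fact:sch} for $\phi=d$ and $\lambda=2N^{-1/8}$. They obey the triangle inequality, because $1-e^{-\lambda t}$ is increasing and subadditive in $t\ge0$. By Property (2),
\[
\frac14\sum_e\dem(e)\|v_a-v_b\|_2^2\ge\frac{1-e^{-1}}2-o(1)>\frac14\ge B .
\]
Finally $\|v_a-v_b\|_2^2\le2\lambda d(a,b)$, so by Property (3) the objective value is $O(N^{-1/8}\ln^2N)$.
\end{proof}

The same instance shows the same gap for \SC: every cut has sparsity at least $1/2$, whereas $d$ achieves the ratio $O(N^{-1/8}\ln^2N)$.

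\subsection{Two Inequalities}

Index the coordinates of $\R^N$ by $\{0,1\}^{\log_2N}$ and let $H_{ij}=(-1)^{\langle i,j\rangle}/\sqrt N$. The matrix $H$ is symmetric, has trace $0$, and satisfies $H^2=I$. Hence
\[
P=\frac{I+H}2,\qquad Q=\frac{I-H}2
\]
are complementary orthogonal projections of rank $N/2$. The first inequality is a form of the discrete uncertainty principle (cf.\ \cite{DS}).

\begin{fact}[Uncertainty Principle]\label{fact:had}
For all $v\in\R^N$, \ $\|v\|_2\le N^{-1/4}\|v\|_1+\sqrt2\,\|Qv\|_2$.
\end{fact}

\begin{proof}
$\|v\|_2^2=\langle v,Hv\rangle+2\|Qv\|_2^2\le N^{-1/2}\|v\|_1^2+2\|Qv\|_2^2$.
\end{proof}

\begin{fact}[Maurey--Pisier \cite{Pis}]\label{fact:mp}
If $g:\R^N\to\R$ is smooth and $x,x'$ are independent standard Gaussian vectors, then $\E|g(x)-g(x')|\le\sqrt{\pi/2}\;\E\|\nabla g(x)\|_2$.
\end{fact}

\begin{proof}
The point $x_\theta=x\sin\theta+x'\cos\theta$ and its derivative $\dot x_\theta$ in $\theta$ are independent standard Gaussian vectors. So $\E|\langle\nabla g(x_\theta),\dot x_\theta\rangle|=\sqrt{2/\pi}\;\E\|\nabla g(x)\|_2$. Integrate over $0\le\theta\le\pi/2$.
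\end{proof}

\section{The Negative Type Metric}\label{sec:metric}

Let $L=\ln N$ and $M=N^{3/4}$. Our space is
\[
X=\{a\in\R^N:\ \|Pa\|_\infty\le L\}.
\]
For $a,b\in X$ put
\[
d_0(a,b)=\sqrt{1+\frac{\|P(a-b)\|_2^2}{M}}-1,\qquad s(a,b)=\frac{2L}{M}\|a-b\|_1,
\]
and define
\[
d(a,b)=d_0(a,b)+2\psi(s(a,b)),\qquad\text{where}\quad \psi(t)=t\ln\Big(1+\frac1t\Big)=\int_0^1\frac{t}{t+u}\,du
\]
and $\psi(0)=0$. The integral shows that $\psi$ is increasing, concave and at most $1$.

\begin{theorem}[Negative Type]\label{thm:metric}
$(X,d)$ is a metric space of negative type.
\end{theorem}

The proof uses two lemmas. The first bounds the amount by which $d_0$ can violate the triangle inequality. The second shows that the other term of $d$ has at least that much slack.

\begin{lemma}[Violation]\label{lem:defect}
For all $a,b,c\in X$,
\[
d_0(a,c)\le d_0(a,b)+d_0(b,c)+1\qquad\text{and}\qquad d_0(a,c)\le d_0(b,c)+s(a,b).
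\]
In particular, $d_0(a,b)\le s(a,b)$.
\end{lemma}

\begin{lemma}[Slack]\label{lem:slack}
For all $p,q\ge0$, \ $\psi(p)+\psi(q)-\psi(p+q)\ge\frac12\min\{1,p,q\}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Let $p=s(a,b)$ and $q=s(b,c)$, so that $s(a,c)\le p+q$. By Lemma~\ref{lem:defect}, used also with $a$ and $c$ exchanged, and by Lemma~\ref{lem:slack},
\begin{align*}
d_0(a,c)&\le d_0(a,b)+d_0(b,c)+\min\{1,p,q\},\\
2\psi(s(a,c))&\le2\psi(p)+2\psi(q)-\min\{1,p,q\}.
\end{align*}
The sum of these two lines is the triangle inequality for $d$. Also $d(a,b)>0$ when $a\ne b$.

The functions $\|P(a-b)\|_2^2/M$ and $s(a,b)$ are Hilbertian, and
\[
\sqrt{1+t}-1=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-\lambda t})\,e^{-\lambda}\lambda^{-3/2}\,d\lambda,\qquad
\frac t{t+u}=\int_0^\infty(1-e^{-\lambda t})\,ue^{-\lambda u}\,d\lambda .
\]
So $d$ is a nonnegative mixture of functions $1-e^{-\lambda\phi}$ with $\phi$ Hilbertian. By Fact~\ref{fact:sch}, it is Hilbertian.
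\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:defect}]
The first bound follows from the Euclidean triangle inequality and $\sqrt{1+(p+q)^2}\le\sqrt{1+p^2}+\sqrt{1+q^2}$. For the second, note that $\sqrt{1+t}$ is $\frac12$-Lipschitz on $t\ge0$. Therefore
\begin{align*}
|d_0(a,c)-d_0(b,c)|&\le\frac1{2M}\Big|\,\|P(a-c)\|_2^2-\|P(b-c)\|_2^2\,\Big|\\
&=\frac1{2M}\big|\langle a-b,\ Pa+Pb-2Pc\rangle\big|\ \le\ \frac{4L}{2M}\|a-b\|_1=s(a,b).
\end{align*}
The last inequality is H\"older's, with the definition of $X$. Taking $c=b$ gives $d_0(a,b)\le s(a,b)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slack}]
We may assume $0<p\le q$. By concavity, $\psi(p+q)-\psi(q)\le\psi(2p)-\psi(p)$. Using $\ln t\ge1-1/t$, the left side of the claim is therefore at least
\[
2\psi(p)-\psi(2p)=2p\ln\frac{2p+2}{2p+1}\ge\frac p{p+1}\ge\frac12\min\{1,p\}.\qedhere
\]
\end{proof}

\section{The Integrality Gap Instance}\label{sec:instance}

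This section completes the proof of Theorem~\ref{thm:main}. Demands join independent Gaussian points. Edges are of two kinds: long moves that are almost parallel to $\ker P$, and short moves along an axis.

\subsection{The Graph}

The vertex set is
\[
V=\{a\in X\cap N^{-1}\mathbb Z^N:\ \|a\|_\infty\le N^2\},\qquad\text{so that}\quad |V|\le(2N^3+1)^N\le N^{4N}.
\]
For $p\in\R^N$, let $[p]$ be obtained by rounding each coordinate down to a multiple of $1/N$. Thus $\|p-[p]\|_2\le N^{-1/2}$. Let $R(p)=[p]$ if $[p]\in V$, and $R(p)=0$ otherwise.

Take independent standard Gaussian vectors $x,x',z,w\in\R^N$, and put
\[
y=x+\frac zN+NQw,\qquad y^i=y-\frac{2z_i}N\,e_i\quad(1\le i\le N).
\]
Thus $y^i$ is what $y$ becomes when the sign of $z_i$ is changed. These points determine
\begin{itemize}
\item a demand pair $\{R(x),R(x')\}$, with demand $1$;
\item a \emph{long edge} $\{R(x),R(y)\}$, with weight $1+\|w\|_2/N$;
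\item for each $i$, a \emph{short edge} $\{R(y),R(y^i)\}$, with weight $M|z_i|$.
\end{itemize}
For a pair $e$ of distinct vertices, $\dem(e)$ and $\wt(e)$ are the expected total demand and weight placed on $e$. In particular, $D\le1$.

\subsection{Soundness: No Sparse Cut}

\begin{lemma}[Soundness]\label{lem:sound}
Property (1) of Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
Let $h=f\circ R$, a bounded function on $\R^N$. Its Gaussian average $g(x)=\E_{z,w}\,h(y)$ is smooth. By the triangle inequality and Fact~\ref{fact:mp},
\begin{equation}\label{eq:split}
\E|h(x)-h(x')|\le2\,\E|h(x)-h(y)|+\sqrt{\pi/2}\;\E\|\nabla g(x)\|_2 .
\end{equation}
Translating $x$ by a vector $u$ changes $y$ in the same way as translating $z$ by $Nu$. If $Qu=u$, it is also the same as translating $w$ by $u/N$. Differentiating the density of $z$, and then that of $w$, we obtain
\begin{align*}
\partial_ig(x)&=N\,\E_{z,w}[z_i\,h(y)]=\frac N2\,\E_{z,w}\big[z_i\,(h(y)-h(y^i))\big],\\
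Q\nabla g(x)&=\frac1N\,\E_{z,w}[Qw\,h(y)]=\frac1N\,\E_{z,w}\big[Qw\,(h(y)-h(x))\big].
\end{align*}
The right-hand forms use the symmetry of $z_i$ and $\E w=0$. Fact~\ref{fact:had} now gives
\[
\E\|\nabla g(x)\|_2\le\frac12\sum_{i=1}^N\E\big[M|z_i|\,|h(y)-h(y^i)|\big]+\sqrt2\;\E\Big[\frac{\|w\|_2}N\,|h(x)-h(y)|\Big].
\]
Substitute this in \eqref{eq:split}. Since $\sqrt\pi<2$, the result is at most $2\sum_e\wt(e)|f(a)-f(b)|$.
\end{proof}

\subsection{Completeness: Short Edges and Distant Demands}

\begin{lemma}[Completeness]\label{lem:complete}
Properties (2) and (3) of Theorem~\ref{thm:main} hold.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the event that all coordinates of $x,x',z,w,Px,Px'$ are at most $L/2$ in absolute value. Each is a centered Gaussian of variance at most $1$, so $\mathcal G$ fails with probability at most $12Ne^{-L^2/8}=N^{-\omega(1)}$. On $\mathcal G$, each of the points $p=x,x',y,y^i$ satisfies
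\[
\|[p]\|_\infty\le L+N\|w\|_2+1\le N^2,\qquad \|P[p]\|_\infty\le\frac L2+\frac{\|z\|_2}N+N^{-1/2}\le L ,
\]
where the second bound uses $PQ=0$. So $R(p)=[p]$ for all of them.

\smallskip\noindent\emph{Demands.} The variable $\|P(x-x')\|_2^2$ has mean $N$ and variance $4N$. With probability $1-o(1)$, it is at least $N/2$ and $\mathcal G$ holds. In that case
\[
d(R(x),R(x'))\ge\frac{\sqrt{N/2}-2N^{-1/2}}{\sqrt M}-1\ge\frac{N^{1/8}}2 ,
\]
which proves Property (2).

\smallskip\noindent\emph{The long edge.} On $\mathcal G$ we have $\|P([x]-[y])\|_2\le\|z\|_2/N+2N^{-1/2}\le1$. Since $\psi\le1$, this edge has length at most $3$. Its weight is at most $2$.

\smallskip\noindent\emph{The short edges.} The points $[y]$ and $[y^i]$ agree outside coordinate $i$, where they differ by at most $(2|z_i|+1)/N$. On $\mathcal G$, either they coincide, or $s=s([y],[y^i])\ge N^{-2}$ and so $\psi(s)\le3Ls$. Using $d_0\le s$, in both cases
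\[
d([y],[y^i])\le7Ls\le\frac{14L^2(2|z_i|+1)}{MN}.
\]
There are $N$ short edges, with weights $M|z_i|$, and $\E[|z_i|(2|z_i|+1)]\le3$. So their contribution on $\mathcal G$ to $\sum_e\wt(e)d(a,b)$ is at most $42L^2$.

\smallskip\noindent\emph{Outside $\mathcal G$.} The diameter of $(V,d)$ is at most $N^3$, and the total random weight $1+\|w\|_2/N+M\|z\|_1$ has $L_2$ norm at most $N^2$. By Cauchy--Schwarz, the complement of $\mathcal G$ contributes at most $N^5\cdot N^{-\omega(1)}=o(1)$. This proves Property (3).
\end{proof}

Theorem~\ref{thm:metric} and Lemmas~\ref{lem:sound} and~\ref{lem:complete} together prove Theorem~\ref{thm:main}.

\begin{remark}
By a theorem of Kashin \cite{Kas}, $\R^N$ has a subspace of dimension $N/2$ on which $\|v\|_2\le CN^{-1/2}\|v\|_1$, for an absolute constant $C$. If $P$ projects onto it and $Q=I-P$, then $\|v\|_2\le CN^{-1/2}\|v\|_1+(C+1)\|Qv\|_2$ for all $v$. The same proof, with $M=N^{1/2}$, then gives the exponent $1/4-\delta$ in Theorems~\ref{thm:dist} and~\ref{thm:gap}.
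\end{remark}

\appendix

\section{The $\epsilon$ versus $\epsilon^t$ Trade-off}\label{app}

The following is \cite[Theorem 2.9]{KV}. The partition of the vertices there is taken to have a single part, and the size bound has $1/\epsilon^2$ in place of $1/\epsilon^3$.

\begin{theorem}[Trade-off]\label{thm:trade}
Fix $1/2<t<1$. For every sufficiently small $\epsilon>0$ there are a graph on at most $2^{2^{O(1/\epsilon^2)}}$ vertices, with edge weights summing to $1$, and unit vectors $v_x$ at its vertices, such that:
\begin{enumerate}
\item Every $\pm1$-valued function $A$ on the vertices with $|\E A|\le5/6$ cuts weight at least $\epsilon^t$.
\item The squared distances $\|v_x-v_y\|_2^2$ obey the triangle inequality.
\item $\frac12\E\|v_x-v_y\|_2^2=1$ for independent uniform vertices $x,y$.
\item $\frac14\sum_{\{x,y\}}\wt(\{x,y\})\|v_x-v_y\|_2^2\le\epsilon$.
\end{enumerate}
\end{theorem}

The graph is a noisy version of the one in \cite{DKSV}, and the vectors follow \cite{RS,KM}. In place of Bourgain's theorem (for which see also \cite{KO}) we use a direct semigroup argument in the manner of \cite{Led,IVV}. It needs two textbook inequalities. Here $T_r$ is the operator that multiplies the Fourier coefficient $\hat h(S)$ of a function on $\{-1,1\}^N$ by $r^{|S|}$.
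\begin{itemize}
\item Bonami--Beckner \cite{OD}: $\|T_{\sqrt\rho}\,h\|_{1+1/\rho}\le\|h\|_2$ for $0<\rho\le1$.
\item Rosenthal \cite{Ros}: $\E|\sum_i\xi_i|^q\le C_q\big((\sum_i\E\xi_i^2)^{q/2}+\sum_i\E|\xi_i|^q\big)$ for independent centered $\xi_i$ and $q\ge2$.
\end{itemize}

\paragraph{The graph.} The notation below is local to this appendix. Let $\eta=\epsilon/\ln^2(1/\epsilon)$ and $\rho=1-2\eta$, and let $N$ be a prime between $2^{1/\epsilon^2}$ and $2^{2+1/\epsilon^2}$. The vertex set is $\{-1,1\}^N$. A random edge is $\{x,\tau y\}$, where $x$ is uniform, $y$ is obtained by flipping each bit of $x$ with probability $\eta$, and $\tau$ is a uniform cyclic shift. Loops have total weight at most $(1-\eta)^N$. Removing them changes the estimates below by a factor $1+o(1)$, which they can absorb.

\paragraph{Proof of (2)--(4).} Put $c(x,y)=\langle x,y\rangle/N$ and $K_j(x,y)=\sum_\tau c(x,\tau y)^j$. Up to scaling, $K_j$ is the Gram matrix of the vectors $\sum_\tau(\tau x)^{\otimes j}$. Call $x$ \emph{good} if $K_4(x,x)\le1.1$. For $\tau\ne\mathrm{id}$, the products $x_i(\tau x)_i$ are $4$-wise independent, so $\E\,c(x,\tau x)^4\le3/N^2$. By Markov's inequality, $x$ is good with probability $1-O(1/N)$.

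Let $p=O(\ln(1/\eta))$ be the least odd integer with $1.1\cdot0.97^{p-4}\le\eta$. Let $K=K_p$ on pairs of good points, and $K=0$ on other pairs. This kernel is positive semidefinite, and it is odd and shift invariant in each argument. For good $x,y$, Cauchy--Schwarz gives $K_4(x,y)\le1.1$. So at most one $\tau$ has $|c(x,\tau y)|>0.9$, and the terms with $|c(x,\tau y)|\le0.97$ contribute at most $\eta$ to $|K(x,y)|$. Hence $|K|\le1+\eta$, and
\begin{enumerate}
\item[(a)] if $|K(x,y)|>\eta$, then $x,y$ are good and $|c(x,\tau y)|>0.97$ for some $\tau$;
\item[(b)] if $x,y$ are good and $|c(x,y)|>0.9$, then $|K(x,y)-c(x,y)^p|\le\eta$.
\end{enumerate}
We claim that for all $x,y,z$,
\begin{equation}\label{eq:approx}
K(x,y)+K(y,z)-K(x,z)\le1+3\eta .
\end{equation}
This is clear if two of the three values lie in $[-\eta,\eta]$. Otherwise, by (a), all three points are good and we may shift them so that two of the pairs have $|c|>0.97$. The third pair then has $|c|>0.94$, because $1-|c|$ obeys the triangle inequality on the cube. So (b) applies to all three pairs. Finally, $c^p$ is the normalized inner product of the sign vectors $x^{\otimes p}$, so $c(x,y)^p+c(y,z)^p-c(x,z)^p\le1$. This proves \eqref{eq:approx}.

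Take vectors with Gram matrix $K/(1+3\eta)$. They have norm at most $1$. For each pair $\{x,-x\}$, complete its two vectors to opposite unit vectors $v_x,v_{-x}$ using a new orthogonal direction. Then $\E v_x=0$, which gives (3). Also $\langle v_x,v_y\rangle=K(x,y)/(1+3\eta)$ whenever $y\ne\pm x$. The triangle inequality is automatic for three unit vectors of which two are equal or opposite. For all other triples it is \eqref{eq:approx}. This gives (2).

Except with probability $O(1/N)$, a random edge has $x,y$ good, $c(x,y)>0.9$ and $\tau y\ne\pm x$. By (b), it then satisfies
\[
1-\langle v_x,v_{\tau y}\rangle\le1-c(x,y)^p+4\eta\le p\,(1-c(x,y))+4\eta .
\]
Since $\E[1-c(x,y)]=2\eta$, the objective is $O(p\eta+1/N)=o(\epsilon)$. This gives (4).

\paragraph{Proof of (1).} Suppose $A$ cuts weight $\beta$. We may assume $\beta\le1/100$. Let $f=\E_\tau[A\circ\tau]$, a shift invariant function with values in $[-1,1]$. By convexity, $\E|f(x)-f(y)|\le2\beta$ and $\E|A-T_\rho f|\le2\beta$. As $T_\rho f$ has the same mean as $A$,
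\[
\mathrm{Var}(T_\rho f)\ge(1-2\beta)^2-25/36\ge1/4 .
\]
Let $\partial_if$ be the coefficient of $x_i$ in the multilinear expansion of $f$. For $0\le r<1$, let $u_r(x)\in[-1,1]^N$ have coordinates $u_{r,i}(x)=T_r\partial_if(x)$. If $\tilde y$ is obtained by flipping each bit of $x$ with probability $(1-r)/2$, then
\begin{equation}\label{eq:parts}
\E\big[(\tilde y_i-rx_i)f(\tilde y)\mid x\big]=(1-r^2)\,u_{r,i}(x).
\end{equation}
Given $x$, the variables $\tilde y_i-rx_i$ are orthogonal with variance $1-r^2$. So Bessel's inequality gives $\|u_r(x)\|_2^2\le1/(1-r)$. By shift invariance, $\E u_{r,i}^2\le1/((1-r)N)$ for each $i$.

Fix $q\ge3$ with $q/(2q-2)<t$, and let $r\le\rho$. We have $u_{r,i}=T_{\sqrt\rho}\,u_{r',i}$ with $r'=r/\sqrt\rho\le1-\eta$. Since $1+1/\rho\ge2+2\eta$, the Bonami--Beckner inequality gives
\[
\sum_i\E|u_{r,i}|^q\le\sum_i\E|u_{r,i}|^{2+2\eta}\le N(\eta N)^{-1-\eta}\le\eta^q .
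\]
The last step holds for small $\epsilon$, because $N^{-\eta}\le2^{-\eta/\epsilon^2}$ is smaller than any fixed power of $\eta$.

Let $Z=\sum_iu_{r,i}(x)(y_i-\rho x_i)$. Rosenthal's inequality, applied for each fixed $x$, yields $\|Z\|_q=O_q\big(\sqrt{\eta/(1-r)}\big)$. By \eqref{eq:parts} with $\rho$ in place of $r$, and then by H\"older's inequality,
\[
(1-\rho^2)\,\E\langle u_r,u_\rho\rangle=\E\big[Z\,(f(y)-f(x))\big]\le2\beta^{1-1/q}\|Z\|_q .
\]
Now integrate over $0\le r\le\rho$. The right side gives $O_q(\sqrt\eta\,\beta^{1-1/q})$. On the left, $1-\rho^2\ge2\eta$ and
\[
\int_0^\rho\E\langle u_r,u_\rho\rangle\,dr=\int_0^\rho\sum_{S\ne\emptyset}|S|(r\rho)^{|S|-1}\hat f(S)^2\,dr=\frac{\mathrm{Var}(T_\rho f)}\rho\ge\frac14 .
\]
Therefore $\beta=\Omega_q(\eta^{q/(2q-2)})$, which exceeds $\epsilon^t$ for small $\epsilon$. \qed

\end{document}
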